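\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}

\title{Solving twisted word equations by removing the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

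\begin{abstract}
Diekert and Elder proved that the solutions of a system of twisted word equations with regular constraints form an EDT0L relation. A description can be computed in $\PSPACE$, and it shows whether the solution set is empty, finite, or infinite. We give a short and self-contained proof of their theorem.

The main step removes the twist. For every finite group $H$ acting on an alphabet we construct a code under which all occurrences of all $H$-translates of a word look alike, except at $\Oh(\log|H|)$ positions. This turns a twisted system into finitely many ordinary ones, which we solve by recompression with a single kind of step. The proof also replaces a factor $|H|$ in each of the known bounds by a power of $\log|H|$.
\end{abstract}

\maketitle

\section*{Introduction}

A word equation asks for words which, when substituted for the variables, make its two sides equal. Makanin \cite{Mak77} showed that solvability is decidable, and Plandowski \cite{Pla04} placed the problem in $\PSPACE$. Diekert, Guti\'errez and Hagenah \cite{DGH05} added an involution and regular constraints, as needed for free groups. Je\.z's recompression \cite{Jez16} then led to much shorter proofs and to descriptions of all solutions: by a finite graph in \cite{DJP16}, and as an EDT0L language in \cite{CDE16}.

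In a \emph{twisted} equation a finite group $H$ permutes the alphabet, and an occurrence of a variable $X$ may stand for $f(X)$ with $f\in H$. Such equations arise from virtually free groups, and through them from hyperbolic groups with torsion. Dahmani and Guirardel \cite{DG10} proved decidability; for virtually free groups this was obtained independently by Lohrey and S\'enizergues \cite{LS06}. Diekert and Elder \cite{DE20} showed that the full solution set is EDT0L, with a description computable in $\PSPACE$. Their theorem underlies the corresponding results for virtually free groups \cite{DE20} and hyperbolic groups \cite{CE21}.

The proof in \cite{DE20} carries the group action through the entire compression process. It needs an analysis of twisted conjugacy, a compression of long periodic factors inside monoids with defining relations, and a pair compression governed by equivalence relations on positions. Recently Diekert, Frid, Natterer and Thumm \cite{DFNT26} gave an elementary algorithm for \emph{quadratic} twisted equations in free groups; for general equations they rely on \cite{DE20}. We are not aware of another proof of the general theorem.

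Here the group is removed before any compression takes place. Suppose first that $H=\mathbb{Z}/q\mathbb{Z}$ acts on itself by translation. Then we may replace a word by the sequence of differences of neighbouring letters. This code does not see translations, and only the first letter of the code of a factor depends on its context. For a general action there are no differences, because letters have nontrivial stabilizers. We show that there is nevertheless a code with the same property, where the exceptional positions are those at which the stabilizer of the prefix read so far becomes smaller. This happens at most $\log_2|H|$ times. After cutting every variable at its exceptional positions, the codes satisfy \emph{ordinary} word equations with regular constraints.

\section{Organization of the paper}

\subsection{The overall structure}
Section~\ref{sec:main} states the theorem. Section~\ref{sec:code} constructs the code, and Section~\ref{sec:reduction} derives the reduction to ordinary equations. Sections~\ref{sec:compr} and~\ref{sec:nfa} solve ordinary equations; the group does not appear there. Section~\ref{sec:together} decodes the result and counts the space. The only result we use without proof is the theorem of Immerman and Szelepcs\'enyi.

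\subsection{Sources of the ideas}
For the full symmetric group our code is move-to-front coding \cite{Rya80,BSTW86}. Encodings which forget the names of letters are standard in parameterized matching \cite{Bak96}, and Kociumaka, Radoszewski, Rytter and Wale\'n \cite{KRRW16} use one of this kind to compare parameterized squares with ordinary squares. The logarithmic bound on chains of stabilizers also appears in \cite{DE20}, where it serves to store stabilizers. The code for arbitrary actions and the resulting reduction appear to be new.

Sections~\ref{sec:compr} and~\ref{sec:nfa} are a variant of known recompression arguments. Popping, crossing pairs, the counting behind the quadratic length bound, linear equations for block lengths, and the expansion of letters which are absent from the equation all go back to \cite{Jez16,DJP16}. The automaton of endomorphisms follows \cite{CDE16}. Our version treats pairs, blocks and self-involuting letters by one operation. We give it in full, so that no earlier theorem on word equations is needed.

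\section{Preliminaries}

We write $\log x$ for $\max\{1,\log_2x\}$. The empty word is $1$, and $w[i]$ is the $i$th letter of $w$.

An \emph{involution} on a set is a map $x\mapsto\ov x$ with $\ov{\ov x}=x$; fixed points are allowed. On a monoid we also require $\ov{xy}=\ov y\,\ov x$. A \emph{morphism} is a map, or a homomorphism in the case of monoids, which respects the involution. A \emph{$\Gamma$-morphism} fixes every letter of $\Gamma$. Substitutions are extended to words, fixing all symbols on which they were not defined, and they are applied to tuples componentwise.

Let a finite group $H$ act on an alphabet $A$, commuting with the involution. It acts on $A^*$ letter by letter. The stabilizers $H_w=\{f\in H\mid f(w)=w\}$ satisfy
\[
H_{uv}=H_u\cap H_v,\qquad H_{\ov u}=H_u,\qquad H_{f(u)}=fH_uf^{-1}.
\]
An \emph{$H$-monoid} is a monoid with involution on which $H$ acts by morphisms.

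We use nondeterministic finite automata (NFAs) whose transitions are labeled by endomorphisms of a free monoid $C^*$. Several initial states are allowed. A path with labels $h_1,\ldots,h_\ell$ has the label $h_1\cdots h_\ell$, where $h_\ell$ is applied first. The set of labels of accepting paths is $L(\cA)$. The NFA is \emph{trim} if each state lies on an accepting path. For $d_1,\ldots,d_k\in C$, the set $\{(h(d_1),\ldots,h(d_k))\mid h\in L(\cA)\}$ is an \emph{EDT0L relation}, see \cite{Asv77}.

An $\NSPACE(s)$ algorithm is a nondeterministic transducer with work space $\Oh(s)$ whose successful runs all write the same output. The output tape is not counted. For $s$ at least logarithmic, $\NSPACE(s)$ is closed under complement \cite{Imm88,Sze88}. Hence such an algorithm may branch on the truth of any predicate in $\NSPACE(s)$.

\section{Twisted word equations}\label{sec:main}

\subsection{The setting}
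A \emph{system $\cS$ of twisted word equations with regular constraints} consists of:
\begin{itemize}
\item a nonempty alphabet $A$ with involution and an action of a finite group $H$, given by tables;
\item a set $\cV=\{X_1,\ov{X_1},\ldots,X_k,\ov{X_k}\}$ of $2k$ variables;
\item equations $U_j=V_j$ for $1\le j\le s$, with $U_j,V_j\in(A\cup(H\times\cV))^*$;
\item a finite $H$-monoid $N$ and a morphism $\mu_0\colon(A\cup\cV)^*\to N$ which respects the action of $H$ on $A^*$.
\end{itemize}
A \emph{solution} is a morphism $\sigma\colon\cV\to A^*$ with $\mu_0\sigma=\mu_0$ and $\sigma(U_j)=\sigma(V_j)$ for all $j$, where $\sigma(f,X)=f(\sigma(X))$. The set of all tuples $(\sigma(X_1),\ldots,\sigma(X_k))$ given by solutions is $\Sol(\cS)$.

Sizes are measured as in \cite{DE20}. Let
\[
n=\|\cS\|=|H|+|A|+k+s+\sum_j|U_jV_j|.
\]
The parameter $m(\cS)\ge1$ is such that each element of $N$ has a unique encoding by at most
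\[
\beta=m(\cS)\,(2+\log|A|)\log n
\]
bits, and the operations of $N$ (product, involution, action) can be computed in space $m(\cS)\,n\log n$. Throughout, $\lambda=\lceil\log|H|\rceil$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
There is an $\NSPACE(n^2\lambda^2(\beta+\lambda^2))$ algorithm which, on input $\cS$, outputs
\begin{itemize}
\item an alphabet $C\supseteq A$ with involution of size $\Oh(|H|\,n^2\lambda^2)$,
\item letters $d_1,\ldots,d_k\in C$, and
\item a trim NFA $\cA_\cS$ labeled by $A$-morphisms in $\End(C^*)$,
\end{itemize}
such that
\[
\Sol(\cS)=\{(h(d_1),\ldots,h(d_k))\mid h\in L(\cA_\cS)\}.
\]
The equations stored by the algorithm have length $\Oh(n^2\lambda^2)$. The set $\Sol(\cS)$ is empty if and only if $\cA_\cS$ has no states, and it is finite if and only if $\cA_\cS$ has no directed cycle.
\end{theorem}

Since $\lambda^4\in\Oh(|H|)$, the space is in $\Oh(|H|\,\|\cS\|^2\,m(\cS)\log|A|\log\|\cS\|)$, the alphabet has size $\Oh(|H|^2\|\cS\|^2)$, and the equations have length $\Oh(|H|\,\|\cS\|^2)$. These are the bounds of \cite[Thm.~4.3]{DE20}, so Theorem~\ref{thm:main} contains that theorem. The application to virtually free groups in the second part of \cite{DE20} uses only its statement, and we do not repeat it.

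\section{A code which forgets the twist}\label{sec:code}

\subsection{Orbit representatives}
We say that a word $u\in A^*$ \emph{determines} a letter $a$ if $H_u\subseteq H_a$. In this case $vu$ determines $a$ for all $v\in A^*$, and $f(u)$ determines $f(a)$ for all $f\in H$.

\begin{lemma}\label{lem:reps}
There are a set $R\subseteq A^*$ and a map $t\colon R\times A\to H$ with the following properties.
\begin{enumerate}
\item[(R1)] $R$ contains exactly one word of each $H$-orbit, and it is closed under taking suffixes.
\item[(R2)] $t(u,a)^{-1}(ua)\in R$ for all $u\in R$ and $a\in A$.
\item[(R3)] If $vu\in R$ and $u$ determines $a$, then $t(vu,a)=t(u,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $1\in R$. Suppose that $R$ is defined up to length $\ell$, and $t(u,a)$ for $|u|<\ell$. Consider an orbit of words of length $\ell+1$. It contains words $ua$ with $u\in R$ and $a\in A$. They all have the same $u$, and $a$ is unique up to the action of $H_u$.

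Assume that one of these words has the form $ua=bu'a$, where $b\in A$ and $u'$ determines $a$. Then $H_u$ fixes $a$, so it is the only one. Define $t(u,a)=t(u',a)$, and let $t(u,a)^{-1}(ua)$ represent the orbit. Deleting the first letter of this word leaves $t(u',a)^{-1}(u'a)$, which lies in $R$ by induction.

Otherwise, represent the orbit by any of its words whose suffix of length $\ell$ lies in $R$, and choose the values $t(u,a)$ so that (R2) holds.

This gives (R1), (R2), and (R3) for $|v|=1$. The general case of (R3) follows by induction on $|v|$.
\end{proof}

The algorithm never computes $R$ or $t$. Only their existence is used.

\subsection{The one-way code}
Let $\Delta=A\times H$. For $z=(b_1,t_1)\cdots(b_\ell,t_\ell)\in\Delta^*$ define
\[
\theta(z)=t_1\cdots t_\ell\in H,\qquad
\delta(z)=b_1\cdot t_1(b_2)\cdots(t_1\cdots t_{\ell-1})(b_\ell)\in A^*.
\]
We call $\delta$ the \emph{decoding}. It preserves length, and
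\begin{equation}\label{eq:delta}
\delta(zz')=\delta(z)\cdot\theta(z)(\delta(z')).
\end{equation}

To encode $w=a_1\cdots a_\ell\in A^*$, we read it from left to right and keep the part already read in normal form. Let $g_0=1$ and, for $1\le i\le\ell$,
\[
u_i=g_{i-1}^{-1}(a_1\cdots a_{i-1}),\quad
b_i=g_{i-1}^{-1}(a_i),\quad
t_i=t(u_i,b_i),\quad
g_i=g_{i-1}t_i.
\]
This is well defined, since $u_1=1\in R$ and $u_{i+1}=t_i^{-1}(u_ib_i)\in R$ by (R2). Put $\kappa_0(w)=(b_1,t_1)\cdots(b_\ell,t_\ell)$. Then $\delta\kappa_0(w)=w$, and $\kappa_0(w)[i]$ depends only on $a_1\cdots a_i$.

\begin{lemma}\label{lem:local}
If $x$ determines $a$, then the last letter of $\kappa_0(u\,f(xa))$ is the same for all $u\in A^*$ and $f\in H$.
\end{lemma}

\begin{proof}
Let $i=|uxa|$ and $g=g_{i-1}^{-1}f$. The word $g(x)$ is a suffix of $u_i\in R$. By (R1) it is the representative $\wh x$ of the orbit of $x$. Hence the coset $gH_x$ depends only on $x$. As $H_x$ fixes $a$, the letter $b_i=g(a)$ depends only on $x$ and $a$. Finally, $\wh x$ determines $b_i$, so $t_i=t(\wh x,b_i)$ by (R3).
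\end{proof}

\begin{example}
Let $H$ be the symmetric group on $A=\{1,\ldots,q\}$, with trivial involution. Let $R$ consist of the words in which, read from the right, new letters appear in the order $1,2,3,\ldots$. Let $t(u,b)^{-1}$ be the cycle $1\mapsto2\mapsto\cdots\mapsto b\mapsto1$. Then $b_1\cdots b_\ell$ is the move-to-front code of $w$.
\end{example}

\subsection{The two-way code}
To respect the involution we write the codes of $w$ and of $\ov w$ on two tracks. Let $\Gamma=\Delta\times\Delta$ with $\ov{(e,e')}=(e',e)$. On $\Gamma^*$ the maps $\delta$ and $\theta$ read the first track. Define $\kappa(w)\in\Gamma^*$ by
\[
\kappa(w)[i]=\bigl(\kappa_0(w)[i],\ \kappa_0(\ov w)[\,|w|+1-i\,]\bigr)\qquad(1\le i\le|w|).
\]
Then $\delta\kappa(w)=w$ and $\kappa(\ov w)=\ov{\kappa(w)}$.

A position $i$ of $x=a_1\cdots a_\ell$ is \emph{special} unless both $a_1\cdots a_{i-1}$ and $a_{i+1}\cdots a_\ell$ determine $a_i$. The special positions of $\ov x$ are the mirror images of those of $x$.

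\begin{proposition}\label{prop:code}
A word $x\in A^*$ has at most $2\lambda$ special positions. For every other position $i$ of $x$, all $u,v\in A^*$, and all $f\in H$, we have
\[
\kappa(u\,f(x)\,v)[\,|u|+i\,]=\kappa(x)[i].
\]
\end{proposition}

\begin{proof}
If $a_1\cdots a_{i-1}$ does not determine $a_i$, then $H_{a_1\cdots a_i}$ is a proper subgroup of $H_{a_1\cdots a_{i-1}}$, so it has at most half the size. This happens at most $\lambda$ times, and the same holds for suffixes. For the equality, apply Lemma~\ref{lem:local} to $u\,f(x)\,v$ on the first track and to $\ov v\,f(\ov x)\,\ov u$ on the second.
\end{proof}

\section{Reduction to ordinary word equations}\label{sec:reduction}

\subsection{The monoid for the constraints}
For $z\in\Gamma^*$ let
\[
D(z)=\{g\in H\mid g(\delta(z))=\ov{\delta(\ov z)}\}.
\]
This set compares the two tracks. It is empty or a left coset of $H_{\delta(z)}$, and in the latter case $H_{\delta(z)}=D(z)^{-1}D(z)$. By \eqref{eq:delta},
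\[
\ov{\delta(\ov{zz'})}=\theta(\ov{z'})\bigl(\ov{\delta(\ov z)}\bigr)\cdot\ov{\delta(\ov{z'})}.
\]
Comparing this with $g(\delta(zz'))$ factor by factor gives
\begin{equation}\label{eq:D}
D(zz')=\theta(\ov{z'})D(z)\ \cap\ D(z')\theta(z)^{-1}.
\end{equation}
Also $D(\ov z)=D(z)^{-1}$. Define
\[
\mu(z)=\bigl(\mu_0\delta(z),\ \theta(z),\ \mu_0\delta(\ov z),\ \theta(\ov z),\ D(z)\bigr).
\]
By these formulas, $\mu(zz')$ and $\mu(\ov z)$ can be computed from $\mu(z)$ and $\mu(z')$. Thus $M=\mu(\Gamma^*)$ is a finite monoid with involution, and $\mu\colon\Gamma^*\to M$ is a surjective morphism.

\subsection{Ordinary systems}
The next definition allows auxiliary letters. They will be needed only for compression.

\begin{definition}\label{def:system}
An \emph{ordinary system} $E=(B,\cY,\mu,W)$ consists of
\begin{itemize}
\item a finite set $B$ of auxiliary letters with involution;
\item a finite set $\cY$ of variables with an involution without fixed points;
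\item an extension of $\mu$ to a morphism $(\Gamma\cup B\cup\cY)^*\to M$;
\item a tuple $W=(U_1,V_1,\ldots,U_s,V_s,O_1,\ldots,O_k)$ of words over $\Gamma\cup B\cup\cY$, such that for each $Y\in\cY$ some \emph{output word} $O_i$ contains $Y$ or $\ov Y$.
\end{itemize}
The elements of $\Gamma\cup B$ are the \emph{letters} of $E$, and $|W|$ is the total length of the words in $W$. A \emph{solution} is a morphism $\rho\colon\cY\to(\Gamma\cup B)^+$ with $\mu\rho=\mu$ and $\rho(U_j)=\rho(V_j)$ for all $j$. The set of all tuples $(\rho(O_1),\ldots,\rho(O_k))$ given by solutions is $\Out(E)$.
\end{definition}

\subsection{Untwisting}
An \emph{untwisting} of $\cS$ consists of a set $\cY$ of variables, a morphism $\mu\colon\cY\to M$, and the following words over $\Gamma\cup\cY$.
\begin{itemize}
\item For each $X\in\cV$ there is a word $\wt X$ of length at most $4\lambda+1$, with $\wt{\ov X}=\ov{\wt X}$. Every variable of $\cY$ occurs in one of these words.
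\item For each \emph{occurrence} $x$ of a symbol in an equation of $\cS$ there is a word $\wt x$. If $x\in A$, then $\wt x\in\Gamma$. If $x=(f,X)$, then $\wt x$ arises from $\wt X$ by replacing letters of $\Gamma$ with letters of $\Gamma$; the variables stay in place.
\end{itemize}
Concatenating the words $\wt x$ turns $U_j,V_j$ into words $\wt U_j,\wt V_j$. Together with the output words $\wt X_1,\ldots,\wt X_k$ they form an ordinary system with $B=\emptyset$ and $|W|\le5\lambda n$.

For a morphism $\rho\colon\cY\to\Gamma^*$ with $\mu\rho=\mu$, put $\sigma_\rho(X)=\delta\rho(\wt X)$. Consider two conditions.
\begin{enumerate}
\item[(V1)] $\sigma_\rho(\ov X)=\ov{\sigma_\rho(X)}$ and $\mu_0\sigma_\rho(X)=\mu_0(X)$ for all $X\in\cV$.
\item[(V2)] For each side $x_1\cdots x_\ell$ of an equation of $\cS$ and each $i$ we have $g(\delta\rho(\wt x_i))=\sigma_\rho(x_i)$, where $g=\theta\rho(\wt x_1\cdots\wt x_{i-1})$.
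\end{enumerate}
By \eqref{eq:delta}, condition (V2) says exactly that $\delta\rho(\wt U_j)=\sigma_\rho(U_j)$ and $\delta\rho(\wt V_j)=\sigma_\rho(V_j)$ for all $j$.

\begin{lemma}\label{lem:valid}
Whether both (V1) and (V2) hold does not depend on $\rho$. It can be tested from the untwisting by computations in $H$ and $M$.
\end{lemma}

\begin{proof}
Condition (V1) says that $1\in D(\rho(\wt X))$ and that $\mu_0\delta\rho(\wt X)=\mu_0(X)$. Both can be read off from $\mu(\wt X)$. Assume that (V1) holds. Then \eqref{eq:D} shows $D(\rho(Y))\neq\emptyset$ for all $Y\in\cY$. Hence $\mu(Y)$ tells us the stabilizer of $\delta\rho(Y)$.

The element $g$ in (V2) is a component of $\mu(\wt x_1\cdots\wt x_{i-1})$. For $x_i\in A$ the condition compares two known letters. For $x_i=(f,X)$ it reads $g(\delta\rho(\wt x_i))=f(\delta\rho(\wt X))$. By \eqref{eq:delta} this splits into one equality for each position of $\wt X$. At a letter, it again compares two known letters. At a variable $Y$, it has the form $g'(\delta\rho(Y))=g''(\delta\rho(Y))$ with known $g',g''\in H$. This holds if and only if $(g')^{-1}g''$ stabilizes $\delta\rho(Y)$.
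\end{proof}

We call the untwisting \emph{valid} if the test succeeds.

\begin{proposition}\label{prop:untwist}
$\Sol(\cS)=\bigcup_E\delta(\Out(E))$, where $E$ runs over the ordinary systems of the valid untwistings of $\cS$.
\end{proposition}

\begin{proof}
Let $\rho$ solve such a system $E$. By (V2),
\[
\sigma_\rho(U_j)=\delta\rho(\wt U_j)=\delta\rho(\wt V_j)=\sigma_\rho(V_j).
\]
Together with (V1), this shows that $\sigma_\rho$ solves $\cS$.

Conversely, let $\sigma$ solve $\cS$. In $\kappa\sigma(X_i)$, keep the letters at the special positions of $\sigma(X_i)$, and replace each maximal run of other positions by a fresh variable $Y$. Let $\rho(Y)$ be the replaced factor, and put $\rho(\ov Y)=\ov{\rho(Y)}$ and $\mu=\mu\rho$ on $\cY$. This defines a word $\wt X_i$ of length at most $4\lambda+1$, and by involution the word for $\ov{X_i}$. For all $X\in\cV$ we have $\rho(\wt X)=\kappa\sigma(X)$, and the variables of $\wt X$ cover exactly the non-special positions of $\sigma(X)$.

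Now let $U$ be a side of an equation and $x$ an occurrence of a symbol in $U$. Look at the factor of $\kappa\sigma(U)$ which lies over $\sigma(x)$. If $x\in A$, it is a single letter $\wt x$. If $x=(f,X)$, then by Proposition~\ref{prop:code} it agrees with $\kappa\sigma(X)$ at all non-special positions. So it equals $\rho(\wt x)$ for a word $\wt x$ of the required form.

We obtain an untwisting with $\rho(\wt U)=\kappa\sigma(U)$ for every side $U$. Hence $\rho$ solves its ordinary system. Since $\delta\kappa$ is the identity, $\sigma_\rho=\sigma$, and (V1) and (V2) hold.
\end{proof}

\section{Compression}\label{sec:compr}

In this section and the next one, $\mu\colon\Gamma^*\to M$ can be any morphism to a finite monoid with involution. Fix an integer $r\ge\max\{1,2s+k\}$ and let $K=7r^2$. Fix a set $\Lambda$ of $6K$ names for auxiliary letters and a set of $r$ pairs of names for variables. An ordinary system is \emph{small} if it uses only these names, $|B|\le3K$, $|W|\le K$, and $W$ has at most $r$ occurrences of variables. There are finitely many small systems.

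\subsection{Classes and blocks}
The \emph{class} of a two-letter word $ab$ is $P=\{ab,\ov b\,\ov a\}$. We allow any coincidences among $a,b,\ov a,\ov b$. A \emph{$P$-word} is a nonempty word all of whose factors of length two lie in $P$. If the two words in $P$ begin with the same letter, then they are equal. So each letter $x$ has at most one successor $y$ with $xy\in P$, and therefore:
\begin{equation}\label{eq:Pword}
\text{a $P$-word is determined by its first letter and its length.}
\end{equation}
Cutting a word between all neighbours $x,y$ with $xy\notin P$ factors it into $P$-words, called its \emph{blocks}. This factorization commutes with the involution.

\subsection{Steps}
A step first pops letters out of the variables, and then compresses factors into letters.

\begin{definition}\label{def:step}
Let $E=(B,\cY,\mu,W)$ and $E'=(B',\cY',\mu',W')$ be small systems with $B\cap B'=\emptyset$ and $\cY'\subseteq\cY$. A \emph{step} from $E$ to $E'$ consists of a class $P$ over $\Gamma\cup B$ and the following data.
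\begin{enumerate}
\item A morphism $\tau\colon\cY\to(B'\cup\cY')^+$ with $\mu'\tau=\mu$, such that $\tau(Y)\in\{Y\}\cup B'YB'$ for $Y\in\cY'$, and $\tau(Y)\in B'\cup B'B'$ for $Y\notin\cY'$. The letters occurring in the words $\tau(Y)$ are called \emph{popped}.
\item A cutting of the maximal variable-free factors of $\tau(W)$ into nonempty pieces, and a letter $c\in B'$ for each piece $w$, such that replacing the pieces by their letters gives $W'$. Each such pair is a \emph{rule}, written $c=w$.
\end{enumerate}
For each $c\in B'$ we require that $c$ or $\ov c$ is popped or occurs in $W'$. If nothing is popped, we require $|W'|<|W|$.

A \emph{realization} of the step is a morphism $h\colon B'\to(\Gamma\cup B)^+$ such that every $h(c)$ is a $P$-word, $\mu h=\mu'$ on $B'$, and $h(c)=h(w)$ for every rule $c=w$.
\end{definition}

Note that $|\tau(W)|\le|W|+2r\le2K$.

\begin{lemma}\label{lem:sound}
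If $h$ realizes a step from $E$ to $E'$ and $\rho'$ solves $E'$, then $\rho=h\rho'\tau$ solves $E$, and $\rho(W)=h\rho'(W')$.
\end{lemma}

\begin{proof}
The map $\rho$ is a morphism with nonempty values, and $\mu\rho=\mu'\rho'\tau=\mu'\tau=\mu$ on $\cY$. The tuples $\tau(W)$ and $W'$ differ only by the rules, whose two sides have the same image under $h$. So $h\rho'\tau(W)=h\rho'(W')$. In particular $\rho$ satisfies the equations of $E$.
\end{proof}

\subsection{Following a solution}
An \emph{expansion} for $E$ is a $\Gamma$-morphism $\alpha\colon(\Gamma\cup B)^*\to\Gamma^*$ which erases no letter and satisfies $\mu\alpha=\mu$. If $h$ realizes a step from $E$ to $E'$, then $\alpha h$ is an expansion for $E'$. The \emph{weight} of a solution $\rho$ with expansion $\alpha$ is the pair
\[
\Bigl(\sum_{Y\in\cY}|\alpha\rho(Y)|,\ |W|\Bigr).
\]
Weights are ordered lexicographically.

\begin{lemma}\label{lem:complete}
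Let $E$ be a small system with $\cY\neq\emptyset$, a solution $\rho$, and an expansion $\alpha$. Then there are a step from $E$ to a small system $E'$, a realization $h$, and a solution $\rho'$ of $E'$, such that $\alpha h\rho'(W')=\alpha\rho(W)$ and $(\rho',\alpha h)$ has smaller weight than $(\rho,\alpha)$.
\end{lemma}

\begin{proof}
Two neighbouring letters in a word of $\rho(W)$ form a \emph{crossing pair} if they come from two different positions of $W$, at least one of which holds a variable. There are at most $2r$ crossing pairs. We choose $P$, $\tau$, and a \emph{remainder} $\rho^\circ(Y)$ for each surviving variable. Below, $[u]$ denotes a new letter standing for the word $u$.

\emph{Case 1: some factor of $W$ consists of two letters, and its class contains no crossing pair.} Let $P$ be this class. We pop nothing: $\tau(Y)=Y$ and $\rho^\circ(Y)=\rho(Y)$.

\emph{Case 2: otherwise.} Let $P$ be a class whose words occur most often as factors of $W$. We pop the first and the last block of every $\rho(Y)$. More precisely, if $\rho(Y)=uyv$ with first block $u$, last block $v$, and $y\neq1$, let $\tau(Y)=[u]Y[v]$ and $\rho^\circ(Y)=y$. If $\rho(Y)$ is one block $u$, or two blocks $uv$, then $Y$ disappears and $\tau(Y)$ is $[u]$ or $[u][v]$, respectively.

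\emph{The step.} In both cases $\rho(W)$ arises from $\tau(W)$ by substituting $[u]\mapsto u$ and $Y\mapsto\rho^\circ(Y)$. Each substituted remainder begins and ends at a block boundary of $\rho(W)$. In Case~1 this is because no crossing pair lies in $P$, and in Case~2 it holds by construction. No block boundary lies inside a popped word. Therefore the block boundaries cut the variable-free factors of $\tau(W)$ into pieces, each of which stands for a whole block $u$ of $\rho(W)$. Replace each such piece by $[u]$ to obtain $W'$.

Let $B'$ consist of the letters $[u]$ which are popped or occur in $W'$, closed under $\ov{[u]}=[\ov u]$. Put $h([u])=u$, $\mu'([u])=\mu(u)$, and $\mu'(Y)=\mu\rho^\circ(Y)$. Then $\mu'\tau=\mu$, and $h$ satisfies the conditions for a realization.

\emph{The size.} Every occurrence of a word of $P$ in $W$ lies inside a piece, and it saves one letter. In Case~1 this gives $|W'|<|W|$. In Case~2, note that $W$ has at least $|W|-r$ pairs of neighbouring symbols, and at least $|W|-3r$ of them consist of two letters. These belong to the at most $2r$ classes of crossing pairs. Hence
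\[
|W'|\le|W|+2r-\frac{|W|-3r}{2r}\le K+2r-\frac{K-3r}{2r}\le K.
\]
The number of occurrences of variables does not grow, and $|B'|\le2(K+2r)\le3K$. So we can name the letters of $B'$ by elements of $\Lambda\setminus B$. Then $E'$ is small, and we have defined a step with realization $h$.

\emph{The solution.} For a word $w$ over $\Gamma\cup B$, define $\gamma(w)$ by replacing each block $u$ of $w$ with $[u]$ if $[u]\in B'$, and with $\alpha(u)$ otherwise. Then
\[
\gamma(\ov w)=\ov{\gamma(w)},\qquad \mu'\gamma(w)=\mu(w),\qquad \alpha h\gamma(w)=\alpha(w).
\]
Put $\rho'(Y)=\gamma(\rho^\circ(Y))$. Since the remainders begin and end at block boundaries, $\rho'(W')=\gamma(\rho(W))$. Thus $\rho'$ solves $E'$, and $\alpha h\rho'(W')=\alpha\rho(W)$.

Finally, $\alpha h\rho'(Y)=\alpha\rho^\circ(Y)$. In Case~1 the first component of the weight is unchanged and the second decreases. In Case~2 the first component decreases.
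\end{proof}

\section{The automaton for ordinary systems}\label{sec:nfa}

We define an NFA $\cA$ labeled by endomorphisms of $(\Gamma\cup\Lambda\cup\{d_1,\ldots,d_k\})^*$. In this section the labels need not respect an involution. The states are the small systems, the counter states defined next, and one final state.

\subsection{Generating the realizations}
A step may have infinitely many realizations. We generate them by growing a $P$-word $u_c$ for each $c\in B'$, one letter at a time.

Fix a step from $E$ to $E'$. Its \emph{length forms} are the following affine functions of unknowns $x_c$, $c\in B'$:
\[
x_c-x_{\ov c}\quad\text{for }c\in B',\qquad\quad
x_c-(x_{y_1}+\cdots+x_{y_\ell})\quad\text{for each rule }c=y_1\cdots y_\ell.
\]
Here $x_y=1$ for $y\in\Gamma\cup B$. A \emph{counter state} consists of the step, of letters $\fst(c),\lst(c)\in\Gamma\cup B$ and an element $\nu(c)\in M$ for each $c\in B'$, and of a counter in $\{-5K,\ldots,5K\}$ for each length form. These data record the first letter, the last letter and the $\mu$-value of $u_c$, and the values of the forms at $x_c=|u_c|$. For $y\in\Gamma\cup B$ put $\fst(y)=\lst(y)=y$. There are three kinds of transitions.
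\begin{itemize}
\item \emph{Entry}, from $E$ to a counter state. Choose a letter $u_c\in\Gamma\cup B$ for each $c\in B'$, and initialize the data accordingly. The label is $c\mapsto u_c$.
\item \emph{Growth}, between counter states. Choose a nonempty subset of $B'$, and for each $c$ in it a letter $y_c$ with $\lst(c)y_c\in P$. Append $y_c$ to $u_c$, that is, update $\lst(c)$, $\nu(c)$, and the counters, which must stay in range. The label is $c\mapsto cy_c$ for the chosen $c$.
\item \emph{Exit}, from a counter state to $E'$, labeled by the identity. It requires that all counters are zero; that $\nu(c)=\mu'(c)$ and $\fst(\ov c)=\ov{\lst(c)}$ for all $c\in B'$; and that every rule $c=y_1\cdots y_\ell$ satisfies $\fst(c)=\fst(y_1)$ and $\lst(y_i)\fst(y_{i+1})\in P$ for $1\le i<\ell$.
\end{itemize}

\begin{lemma}\label{lem:gadget}
The labels of the paths from $E$ to $E'$ through the counter states of a step are exactly the realizations of this step.
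\end{lemma}

\begin{proof}
All these transitions fix $\Gamma\cup B$. By induction, the label of a path from $E$ to a counter state maps each $c\in B'$ to the $P$-word $u_c$ grown along the path, and the state records the data of these words. At an exit, $u_{\ov c}$ and $\ov{u_c}$ are $P$-words with the same first letter and the same length. So are the images of the two sides of each rule. By \eqref{eq:Pword}, the label is a realization.

Conversely, let $h$ be a realization. The words $u_c=h(c)$ satisfy the exit conditions, so we only have to grow them while keeping the counters in range. Let $T=\max_c|h(c)|-1$. If $T=0$, no growth is needed. Otherwise, at time $j=0,\ldots,T$ let $u_c$ be the prefix of $h(c)$ of length
\[
1+\lfloor j\,(|h(c)|-1)/T\rfloor.
\]
At each time every word grows by at most one letter, and a longest one does grow. Without rounding, the vector of lengths would move along the line segment from $(1,\ldots,1)$ to $(|h(c)|)_c$. Along this segment each length form moves from a value of modulus at most $2K$ to zero. Rounding changes it by at most $2K+1$. So the counters stay in range.
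\end{proof}

\subsection{Soundness, completeness, and finiteness}
It remains to define the transitions into the final state. There is one from each small system with $\cY=\emptyset$ and $U_j=V_j$ for all $j$. Its label is $d_i\mapsto O_i$ for $1\le i\le k$. The \emph{result} of a path with label $\varphi$ which ends in the final state is $(\varphi(d_1),\ldots,\varphi(d_k))$.

\begin{proposition}\label{prop:ordinary}
Let $E$ be a small system with $B=\emptyset$. The results of the paths from $E$ to the final state are exactly the elements of $\Out(E)$. For each $L\in\mathbb{N}$, only finitely many of these paths have a result of total length at most $L$.
\end{proposition}

\begin{proof}
Consider such a path, and let $E=E_0,\ldots,E_\ell$ be the systems on it. The system $E_\ell$ has the empty solution. Going backwards with Lemmas~\ref{lem:gadget} and~\ref{lem:sound}, we obtain a solution $\rho_j$ of each $E_j$ whose output is the result of the path from $E_j$ onwards. So the result of the whole path lies in $\Out(E)$.

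Conversely, start with a solution of $E$ and the identity as expansion. Apply Lemma~\ref{lem:complete} until no variable is left; this happens because the weight decreases. The realizations $h_1,\ldots,h_\ell$ obtained in this way label paths in $\cA$ by Lemma~\ref{lem:gadget}. The last system has a transition to the final state, and $h_1\cdots h_\ell$ maps its output words to the output of the given solution.

For the last claim, suppose that the result has total length at most $L$. Let $L_j=\sum_Y|\rho_j(Y)|$, summed over the variables of $E_j$. Up to involution every variable occurs in an output word, so $L_0\le2L$. Realizations erase no letter. Hence the step from $E_j$ to $E_{j+1}$, with realization $h$, satisfies
\[
L_j\ge L_{j+1}+\sum_{c\text{ popped}}|h(c)|.
\]
So at most $2L$ steps pop a letter. All other steps shorten $W$, so at most $K$ of them occur in a row. This bounds $\ell$.

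Moreover, $|h(c)|\le2L$ for popped letters $c$. Every other letter of $B'$ is, up to involution, the left side of a rule. The right side has at most $2K$ letters, each of which is popped or lies in $\Gamma\cup B$. So $|h(c)|\le2K(2L+1)$ for all $c\in B'$. Each growth transition lengthens some $u_c$, so their number in each step is bounded, too. Thus the length of the path is bounded in terms of $K$ and $L$.
\end{proof}

\section{Putting it all together}\label{sec:together}

We now prove Theorem~\ref{thm:main}. Take $\Gamma$ and $M$ from Sections~\ref{sec:code} and~\ref{sec:reduction}, and let $r=5\lambda n$. Then $K\in\Oh(n^2\lambda^2)$, and after renaming variables the ordinary system of every untwisting is small. The initial states of $\cA$ are the systems of the valid untwistings. By Propositions~\ref{prop:untwist} and~\ref{prop:ordinary}, $\Sol(\cS)$ is the image under $\delta$ of the set of results of accepting paths.

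\subsection{Decoding the labels}
Each non-final state $q$ has a set $\Lambda_q$ of \emph{live} auxiliary letters with values in $M$. At a system these are the letters of $B$, with the values $\mu$. At a counter state they are the letters of $B$ and $B'$, with the values $\mu$ and $\nu$, respectively. Taking the second component of the values gives a homomorphism $\theta_q\colon(\Gamma\cup\Lambda_q)^*\to H$ which extends $\theta$. For each entry, growth or exit transition from $q$ to $q'$ with label $h$, the definitions give
\begin{equation}\label{eq:live}
h(c)\in(\Gamma\cup\Lambda_q)^*\quad\text{and}\quad\theta_qh(c)=\theta_{q'}(c)\qquad\text{for all }c\in\Lambda_{q'}.
\end{equation}

Let $C_+=(\Lambda\times H)\cup\{d_1,\ldots,d_k\}$ and $C=A\cup C_+\cup\ov{C_+}$, where $\ov{C_+}$ is a disjoint copy of $C_+$. Then $|C|\in\Oh(|H|K)$. For $g\in H$ and a word $w=y_1\cdots y_\ell$ over $\Gamma\cup\Lambda_q$, put $g_i=g\,\theta_q(y_1\cdots y_{i-1})$. Define $\langle w\rangle_q^g\in C^*$ by replacing $y_i$ with
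\[
(y_i,g_i)\ \text{ if }y_i\in\Lambda_q,\qquad\quad g_i(\delta(y_i))\ \text{ if }y_i\in\Gamma.
\]
For $z\in\Gamma^*$ this gives $\langle z\rangle_q^1=\delta(z)$.

We replace the label $h$ of each transition from $q$ to $q'$ by an $A$-morphism $\wh h$ of $C^*$. If $q'$ is final, let $\wh h(d_i)=\langle h(d_i)\rangle_q^1$. Otherwise, let $\wh h(c,g)=\langle h(c)\rangle_q^g$ for $c\in\Lambda_{q'}$ and $g\in H$. The other letters of $C_+$ are fixed, and the involution defines $\wh h$ on $\ov{C_+}$. For non-final $q'$, property \eqref{eq:live} yields
\[
\wh h\bigl(\langle w\rangle_{q'}^g\bigr)=\langle h(w)\rangle_q^g\qquad\text{for all }w\in(\Gamma\cup\Lambda_{q'})^*.
\]
By induction, if an accepting path had the label $\varphi$, then its new label maps $d_i$ to $\delta(\varphi(d_i))$.

Let $\cA_\cS$ be the relabeled automaton, restricted to the states on accepting paths. It is trim, and it describes $\Sol(\cS)$. In particular it has no states if and only if $\Sol(\cS)=\emptyset$. Without a cycle it has finitely many paths, so $\Sol(\cS)$ is finite. With a cycle it has infinitely many accepting paths. By Proposition~\ref{prop:ordinary} their results have unbounded length. As $\delta$ preserves length, $\Sol(\cS)$ is then infinite.

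\subsection{The space bound}
A subgroup of $H$ has a canonical list of at most $\lambda$ generators: repeatedly add the least element which is not yet generated. So a coset can be stored in $\Oh(\lambda^2)$ bits, and an element of $M$ in $\Oh(\beta+\lambda^2)$ bits. To compute with cosets we expand them temporarily into vectors of $|H|$ bits. Letters, variables and counters take $\Oh(\log n)$ bits each, and $\log n\le\beta$.

A state or a transition of $\cA$ consists of $\Oh(K)$ such objects. Hence it fits into
\[
\Oh\bigl(K(\beta+\lambda^2)\bigr)=\Oh\bigl(n^2\lambda^2(\beta+\lambda^2)\bigr)
\]
bits. The input and the work space for the operations in $N$ fit into this bound, too. All stored equations have length at most $2K$.

The following predicates lie in nondeterministic space of this size.
\begin{itemize}
\item A bit string encodes an element of $M$: guess a word over $\Gamma$ letter by letter, and multiply the $\mu$-values.
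\item A bit string encodes a state or a transition of $\cA$: check the definitions.
\item A state is initial: guess the untwisting, and apply Lemma~\ref{lem:valid}.
\item A transition lies on an accepting path: guess the path, one transition at a time.
\end{itemize}
The algorithm runs through all candidates for transitions in lexicographic order. It decides the last predicate for each of them, using closure under complement. If the answer is positive, it outputs the two states, marked as initial or final where appropriate, and writes the label $\wh h$ letter by letter. This proves Theorem~\ref{thm:main}. \qed

\medskip
The existence of an accepting path, and of a cycle on an accepting path, are reachability questions in $\cA$. So emptiness and finiteness of $\Sol(\cS)$ are decidable within the same space bound.

\begin{thebibliography}{99}

\bibitem{Asv77} P.~R.~J. Asveld. Controlled iteration grammars and full hyper-AFL's. \emph{Inform. and Control} 34 (1977), 248--269.

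\bibitem{Bak96} B.~S. Baker. Parameterized pattern matching: algorithms and applications. \emph{J. Comput. System Sci.} 52 (1996), 28--42.

\bibitem{BSTW86} J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan, and V.~K. Wei. A locally adaptive data compression scheme. \emph{Comm. ACM} 29 (1986), 320--330.

\bibitem{CDE16} L.~Ciobanu, V.~Diekert, and M.~Elder. Solution sets for equations over free groups are EDT0L languages. \emph{Internat. J. Algebra Comput.} 26 (2016), 843--886.

\bibitem{CE21} L.~Ciobanu and M.~Elder. The complexity of solution sets to equations in hyperbolic groups. \emph{Israel J. Math.} 245 (2021), 869--920.

\bibitem{DG10} F.~Dahmani and V.~Guirardel. Foliations for solving equations in groups: free, virtually free, and hyperbolic groups. \emph{J. Topology} 3 (2010), 343--404.

\bibitem{DE20} V.~Diekert and M.~Elder. Solutions to twisted word equations and equations in virtually free groups. \emph{Internat. J. Algebra Comput.} 30 (2020), 731--819. arXiv:1701.03297.

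\bibitem{DFNT26} V.~Diekert, A.~E. Frid, S.~Natterer, and A.~Thumm. Twisted equations and palindrome length. arXiv:2610.14536, 2026.

\bibitem{DGH05} V.~Diekert, C.~Guti\'errez, and C.~Hagenah. The existential theory of equations with rational constraints in free groups is PSPACE-complete. \emph{Inform. and Comput.} 202 (2005), 105--140.

\bibitem{DJP16} V.~Diekert, A.~Je\.z, and W.~Plandowski. Finding all solutions of equations in free groups and monoids with involution. \emph{Inform. and Comput.} 251 (2016), 263--286.

\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17 (1988), 935--938.

\bibitem{Jez16} A.~Je\.z. Recompression: a simple and powerful technique for word equations. \emph{J. ACM} 63 (2016), Article~4.

\bibitem{KRRW16} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Maximum number of distinct and nonequivalent nonstandard squares in a word. arXiv:1604.02238, 2016.

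\bibitem{LS06} M.~Lohrey and G.~S\'enizergues. Theories of HNN-extensions and amalgamated products. In \emph{Proc. ICALP 2006}, LNCS 4052, 504--515.

\bibitem{Mak77} G.~S. Makanin. The problem of solvability of equations in a free semigroup. \emph{Mat. Sb.} 103 (1977), 147--236.

\bibitem{Pla04} W.~Plandowski. Satisfiability of word equations with constants is in PSPACE. \emph{J. ACM} 51 (2004), 483--496.

\bibitem{Rya80} B.~Ya. Ryabko. Data compression by means of a ``book stack''. \emph{Problems Inform. Transmission} 16 (1980), 265--269.

\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.} 26 (1988), 279--284.

\end{thebibliography}

\end{document}
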